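\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Poly}{\ensuremath{\mathcal{P}}}
\newcommand{\bd}{\ensuremath{\partial\mathcal{P}}}
\newcommand{\Vis}{\ensuremath{\mathrm{Vis}_{\mathcal{P}}}}
\newcommand{\Rout}{\ensuremath{\bar{r}}}
\newcommand{\chain}{\ensuremath{\mathrm{Chain}}}
\newcommand{\ite}[3]{\textbf{if} #1 \textbf{then} #2 \textbf{else} #3}

\title{Visibility polygons with few variables and no selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Poly$ be a simple polygon with $n$ vertices in read-only memory, and let $q$ be a point inside it. Suppose that $r$ vertices are reflex and that $q$ sees $\Rout$ of them. Barba, Korman, Langerman and Silveira showed that the visibility polygon of $q$ can be reported in $O(n\Rout)$ time with $O(1)$ variables, and in $O(nr/2^s+n\log^2 r)$ time, or $O(nr/2^s+n\log r)$ expected time, with $O(s)$ variables. We give a short, self-contained proof in which all these bounds come from one deterministic algorithm. A parity test on pairs of vertices replaces both median finding and randomization. The proof also gives more: $O(s)$ variables suffice for $O(snr^{1/s})$ time, for every $1\le s\le\log r$.
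\end{abstract}

\section{Introduction}

A point $q$ of a simple polygon $\Poly$ \emph{sees} a point $p$ if the segment $qp$ stays in $\Poly$, and the points seen by $q$ form its \emph{visibility polygon}. With linear workspace this polygon can be found in linear time, as shown by Joe and Simpson~\cite{js}. Asano \emph{et al.}~\cite{amrw} asked how fast it can be reported when the input is read-only and the algorithm has a constant number of variables.

Barba, Korman, Langerman and Silveira~\cite{bkls} obtained the bounds quoted in the abstract. They first develop an output-sensitive algorithm, based on two types of reflex vertices and a description of the maximal visible chains. It serves as the base case of a second algorithm, which recursively cuts the boundary at an approximate median of the \emph{directions} of the reflex vertices. These directions are unsorted, so each cut is a selection problem in read-only memory. It is solved by one of two algorithms of Raman and Ramnath~\cite{rr}, depending on the workspace, or by random sampling.

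Their trade-off is the one listed for this problem in the survey~\cite{bkm}, and the later results that we know of do not imply it. The compressed stack technique~\cite{bklss} takes $O(n^2\log n/2^s)$ time for $s\in o(\log n)$, and $O(n\log^2n)$ time with $O(\log n)$ variables. Linear-time algorithms have been proposed for much larger workspaces, namely $O(\sqrt n)$ variables~\cite{dmn} and $O(r+\log n)$ bits~\cite{hb}. Bahoo \emph{et al.}~\cite{bbbdm} treat the more general $k$-visibility region, with a speed-up that is linear in $s$.

\subsubsection*{Results}

We reprove the main theorem of~\cite{bkls} by cutting at a prescribed \emph{position} along the boundary, so that a balanced cut is found by counting. What makes this possible is that the visible vertices immediately before and after any given edge can be found in linear time with $O(1)$ variables.

After the preliminaries of Section~\ref{sec:prelim}, Section~\ref{sec:geom} proves the two geometric lemmas that we need. Section~\ref{sec:bridge} shows how to make one cut. In Section~\ref{sec:dc} we apply cuts in a recursion of depth $s$, which takes $O(snr^{1/s})$ time. Depth one is already output-sensitive. Depth two gives $O(n\sqrt r)$ time with $O(1)$ variables, which covers the whole range $s\in o(\log r)$ of the earlier trade-off. Logarithmic depth gives $O(n\log r)$ time, a bound obtained in~\cite{bkls} only in expectation.

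\medskip\noindent
{\bf Remark.} Several ideas are borrowed, although no result of the cited papers is used in the proofs. Recursing on chains with visible endpoints comes from~\cite{bkls}, and finding a ``bridge'' before recursing comes from Kirkpatrick and Seidel~\cite{ks}. The closest relative of Section~\ref{sec:bridge} is an algorithm of Pilz for finding convex hull edges of a polygonal chain, described in~\cite{bklss}. Like the common tangent algorithm of Abrahamsen and Walczak~\cite{aw}, it runs two scans in tandem, so that the progress of one pays for restarting the other. This device goes back to Even and Shiloach~\cite{es}. Eliminating one of two incompatible candidates by a constant-time test is in the spirit of Vishkin's duels~\cite{v}. Corollary~\ref{cor:order} and Lemma~\ref{lem:wedge} are standard facts, proved here for completeness. Our contribution is the duel provided by Lemma~\ref{lem:parity} and its use in Algorithm~\ref{alg:sep}.

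\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Model of computation}

The vertices of $\Poly$ are given in counterclockwise order in read-only memory, and the output is write-only. A variable holds a pointer or an integer of $O(\log n)$ bits, and the recursion stack counts as workspace. We copy pointers and move them to the next or the previous vertex, but need no random access. Sidedness tests and intersections of lines take constant time. Angles are only compared, never computed.

As in~\cite{bkls}, we assume that no two input vertices are collinear with $q$. We use only that $q$ is interior to $\Poly$ and that no ray from $q$ contains two vertices.

\subsubsection*{Definitions and basic properties}

All rays start at $q$. Fix a ray that contains no vertex (a horizontal one, tilted infinitesimally if necessary). One scan finds its first point $p_0$ on the boundary $\bd$. We count $p_0$ as a vertex and number the vertices $p_0,p_1,\dots,p_n=p_0$ counterclockwise, often writing just $i$ for $p_i$. Let $\theta_i$ be the counterclockwise angle from the ray $qp_0$ to the ray $qp_i$, with $\theta_0=0$ and $\theta_n=2\pi$. For $a\le b$, let $\chain(a,b)$ be the path $p_a,p_{a+1},\dots,p_b$.

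A point is \emph{visible} if $q$ sees it and \emph{hidden} otherwise, and $\Vis$ denotes the visibility polygon. By general position, a vertex $p_i$ is hidden exactly when some edge crosses the segment $qp_i$. A vertex is \emph{reflex} (with respect to $q$) if the ray through it lies in $\Poly$ just before and just after the vertex. This is equivalent to the definition in~\cite{bkls}, and such a vertex is also reflex in the usual sense. There are $r$ reflex vertices, of which $\Rout$ are visible. In all bounds we read $r$ and $\Rout$ as being at least $2$, and logarithms are binary.

We use one elementary fact about the plane. If two closed polygonal curves have finitely many common points, and each curve passes once through each of these points, then the curves cross at an even number of them.

\section{Understanding the visible vertices}\label{sec:geom}

Let $i<j$. We say that
\begin{itemize}
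\item $i$ \emph{blocks} $j$ if an odd number of edges of $\chain(0,i)$ cross $qp_j$;
\item $j$ \emph{blocks} $i$ if an odd number of edges of $\chain(j,n)$ cross $qp_i$.
\end{itemize}
A blocked vertex is clearly hidden. The next lemma says that if two vertices are out of angular order, then one of them is blocked.

\begin{lemma}\label{lem:parity}
Let $i<j$. Then $\theta_i>\theta_j$ if and only if exactly one of $i$ and $j$ blocks the other.
\end{lemma}
\begin{proof}
If $i=0$ or $j=n$, then $\theta_i<\theta_j$ and neither vertex blocks the other. Otherwise, take points $x\in p_0p_1$ and $y\in p_{n-1}p_n$ very close to $p_0$. Both are visible. Since $\Poly$ lies to the left of its boundary, $\theta_i$ and $\theta_j$ are larger than the angle of $x$ and smaller than that of $y$. Consider the closed curves
\[
q\to x\rightsquigarrow p_i\to q
\qquad\text{and}\qquad
q\to p_j\rightsquigarrow y\to q,
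\]
where $\to$ is a segment and $\rightsquigarrow$ follows $\bd$ counterclockwise. Their parts on $\bd$ are disjoint, and no edge crosses $qx$ or $qy$. Hence, apart from $q$, they meet precisely at the crossings counted in the two definitions above. They cross at $q$ exactly when their segments alternate around $q$, that is, when $\theta_i>\theta_j$. The total number of crossings is even, and the claim follows.
\end{proof}

\begin{corollary}\label{cor:order}
If $i<j$ are both visible, then $\theta_i<\theta_j$.
\end{corollary}

The \emph{status} of a pair $i<j$ consists of two bits, telling whether $i$ blocks $j$ and whether $j$ blocks $i$.

\begin{corollary}\label{cor:update}
The status of a pair $i<j$ can be updated in $O(1)$ time when one index changes by one, provided that $i<j$ still holds.
\end{corollary}
\begin{proof}
When $i$ moves, $\chain(0,i)$ gains or loses one edge. Testing that edge against $qp_j$ updates the first bit, and Lemma~\ref{lem:parity} then determines the second. Moving $j$ is symmetric.
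\end{proof}

A \emph{bridge} is a pair $u<v$ of visible vertices such that every vertex $k$ with $u<k<v$ is hidden.

\begin{lemma}\label{lem:wedge}
For each bridge $(u,v)$ there is an edge $e$ of $\chain(u,v)$ such that every ray with angle in $(\theta_u,\theta_v)$ first meets $\bd$ in the interior of $e$. If neither $u$ nor $v$ is reflex, then $v=u+1$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:order}, no visible vertex has its angle in $(\theta_u,\theta_v)$. So each of these rays first meets $\bd$ in the interior of an edge. A small rotation of the ray does not change that edge, hence it is the same edge $e$ throughout the interval. Choose one of the rays that contains no vertex, and regard its point on $e$ as an extra vertex. Corollary~\ref{cor:order} places this point between $u$ and $v$, so $e$ belongs to $\chain(u,v)$.

Let $u'$ and $v'$ be the points of $e$ at angles $\theta_u$ and $\theta_v$. As $\Poly$ is closed, it contains the triangle $qu'v'$. The vertex $p_u$ is the first boundary point on its ray, so it lies on $qu'$, and it is reflex unless $p_u=u'$. The same holds for $p_v$. Thus, if neither is reflex, they are the endpoints of $e$.
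\end{proof}

We keep the notation $u',v'$ from this proof. On the ray through a visible vertex, the last visible point is the vertex itself or, if it is reflex, the next boundary point. In both cases that point is a limit of first boundary points of nearby rays. Hence $\Vis$ is the union of the triangles $qu'v'$, and we trace its boundary counterclockwise by listing $p_u,u',v',p_v$ for each bridge in turn, omitting immediate repetitions.

\section{Finding a bridge in linear time}\label{sec:bridge}

Throughout this section $a$ and $b$ are visible vertices and $a\le m<b$. We want the bridge $(u,v)$ with $u\le m<v$. The main step is to find an angle $\beta$ with $\theta_u\le\beta<\theta_v$.

Algorithm~\ref{alg:sep} grows an interval $(c,d)$ of hidden vertices, starting from the edge $p_mp_{m+1}$. In each \emph{round} of its outer loop it guesses $\beta$, and checks the guess by scanning outward with two pointers $i$ and $j$. If $j$ is on the wrong side of $\beta$, then one blocking test proves that $j$ is hidden or proves that $d$ is hidden. The guess is abandoned if $d$ catches up with $j$, or $c$ with $i$. By then, the interval has absorbed everything scanned on that side, and this pays for the round.

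\begin{algorithm}[ht]
\caption{Computing a separating angle for visible vertices $a,b$ and an index $a\le m<b$}
\label{alg:sep}
\begin{algorithmic}[1]
\STATE $c\gets m$;\quad $d\gets m+1$
\LOOP
  \WHILE{$\theta_c>\theta_d$}
    \STATE\label{ln:duel} \ite{$c$ blocks $d$}{$d\gets d+1$}{$c\gets c-1$}
  \ENDWHILE
  \STATE\label{ln:guess} $\beta\gets\theta_c$;\quad $i\gets c-1$;\quad $j\gets d+1$
  \WHILE{$i<c$ and $d<j$}
    \STATE \textbf{if} $i<a$ and $j>b$ \textbf{then return} $\beta$
    \IF{$i\ge a$}
      \STATE\label{ln:left} \ite{$\theta_i\le\beta$ or $c$ blocks $i$}{$i\gets i-1$}{$c\gets c-1$}
    \ENDIF
    \IF{$j\le b$}
      \STATE\label{ln:right} \ite{$\theta_j>\beta$ or $d$ blocks $j$}{$j\gets j+1$}{$d\gets d+1$}
    \ENDIF
  \ENDWHILE
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:sep}
Algorithm~\ref{alg:sep} returns an angle $\beta$ with $\theta_u\le\beta<\theta_v$ in $O(b-a)$ time, using $O(1)$ variables.
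\end{lemma}
\begin{proof}
\emph{Correctness.} We claim that (i) below always holds, and that (ii) holds from line~\ref{ln:guess} to the end of each round.
\begin{enumerate}
\item[(i)] Every vertex strictly between $c$ and $d$ is hidden. Thus $a\le u\le c$ and $d\le v\le b$.
\item[(ii)] The visible vertices in $(i,c]$ have angle at most $\beta$, and those in $[d,j)$ have angle greater than $\beta$.
\end{enumerate}
Line~\ref{ln:duel} preserves (i) by Lemma~\ref{lem:parity}, and line~\ref{ln:guess} establishes (ii) because $\theta_c<\theta_d$ there. If line~\ref{ln:right} advances $j$, then $\theta_j>\beta$ or $j$ is hidden, so (ii) is preserved. If it advances $d$, then $\theta_j\le\beta$ and $d$ does not block $j$. Were $d$ visible, (ii) would give $\theta_d>\beta\ge\theta_j$, and so $j$ would block $d$ by Lemma~\ref{lem:parity}, a contradiction. Hence $d$ is hidden and (i) is preserved. Line~\ref{ln:left} is symmetric. When the algorithm returns we have $u\in(i,c]$ and $v\in[d,j)$, so (ii) gives the result.

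\emph{Number of steps.} The difference $d-c$ never decreases and is at most $b-a$. Each execution of line~\ref{ln:duel} increases it. Each complete iteration of the second while loop moves one of the four pointers outward within $[a-1,b+1]$, so any single round, in particular the last, takes $O(b-a)$ steps. Now suppose that a round is abandoned after $h$ iterations of this loop, say with $d=j$. Then $j\le b$ throughout the round, so each iteration advanced $d$ or $j$. Since $d$ started behind $j$, it advanced more than $h/2$ times. Therefore all abandoned rounds together have at most $2(b-a)$ such iterations.

\emph{Cost of a step.} We store the status of the five pairs $(c,d)$, $(c-1,c)$, $(d,d+1)$, $(i,c)$ and $(d,j)$, each for as long as it consists of distinct indices in $[a,b]$. The status of $(a,b)$ is known, since visible vertices are not blocked. Walking inward from this pair, Corollary~\ref{cor:update} initializes the first three pairs in $O(b-a)$ time. Line~\ref{ln:guess} obtains the last two by copying. Every other step changes each pair by at most two unit moves (we move the leading index first), and so takes $O(1)$ time.
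\end{proof}

\begin{corollary}\label{cor:bridge}
The bridge $(u,v)$ and the points $u',v'$ can be found in $O(b-a)$ time, using $O(1)$ variables.
\end{corollary}
\begin{proof}
Compute $\beta$, and scan $\chain(a,b)$ for the first edge met by the rays of angle slightly above $\beta$. This is the edge $e$ of Lemma~\ref{lem:wedge}. The closed triangle spanned by $q$ and $e$ contains $p_u$ and $p_v$, and by that lemma it contains no vertex with angle in $(\theta_u,\theta_v)$. So among the vertices of $\chain(a,b)$ in this triangle, $u$ has the largest angle not exceeding $\beta$, and $v$ has the smallest angle exceeding $\beta$. A second scan finds them, and their rays meet $e$ in $u'$ and $v'$.
\end{proof}

\section{A divide-and-conquer algorithm}\label{sec:dc}

Call an edge \emph{marked} if it has a reflex endpoint. This can be tested in constant time, and at most $2r$ edges are marked. Given an integer $1\le s\le\log r$, let $t$ be the least positive integer with $t^s>2r$. Then $t\le 3r^{1/s}$, so $t^s\le r^3$ fits in a variable. We run Algorithm~\ref{alg:report} as $\textsc{Report}(0,n,t^s)$.

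\begin{algorithm}[ht]
\caption{$\textsc{Report}(a,b,k)$, where $a\le b$ are visible, $k$ is a power of $t$, and $\chain(a,b)$ has fewer than $k$ marked edges}
\label{alg:report}
\begin{algorithmic}[1]
\STATE \textbf{if} $k=1$ or $a=b$ \textbf{then} output $\chain(a,b)$ and \textbf{return}
\WHILE{$\chain(a,b)$ has at least $k/t$ marked edges}
  \STATE let $p_mp_{m+1}$ be the $(k/t)$-th marked edge of $\chain(a,b)$
  \STATE find the bridge $(u,v)$ with $u\le m<v$
  \STATE $\textsc{Report}(a,u,k/t)$;\quad output $p_u,u',v',p_v$;\quad $a\gets v$
\ENDWHILE
\STATE $\textsc{Report}(a,b,k/t)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
For every integer $1\le s\le\log r$, Algorithm~\ref{alg:report} reports $\Vis$ in counterclockwise order in $O(snr^{1/s})$ time, using $O(s)$ variables. For $s=1$ it runs in $O(n\Rout)$ time.
\end{theorem}
\begin{proof}
Each recursive call satisfies the precondition, because $u\le m$ or because the loop has ended. If $k=1$ and $a<b$, the chain has no reflex vertex. By Lemma~\ref{lem:wedge} its bridges are then single edges, so it is correct to output the chain itself. By induction on $k$, every call outputs the bridges between $a$ and $b$ in order.

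The recursion has depth at most $s$, and each call keeps $O(1)$ variables. An iteration removes at least $k/t$ marked edges from the chain, so a call makes fewer than $t$ iterations. By Corollary~\ref{cor:bridge}, a call on $L\ge1$ edges takes $O(tL)$ time apart from its recursive calls. (A call with $a=b$ is charged to its parent.) Calls of equal depth receive edge-disjoint chains, so the total time is $O(stn)=O(snr^{1/s})$.

Finally, each iteration finds a new bridge whose chain contains a marked edge. By Lemma~\ref{lem:wedge}, such a bridge has a reflex endpoint. A visible vertex belongs to at most two bridges, so there are at most $2\Rout$ iterations, each taking $O(n)$ time. For $s=1$ the remaining work is $O(n)$.
\end{proof}

Three choices of the depth now yield the main theorem of~\cite{bkls}. Its $O(n\log^2r)$ deterministic bound and its $O(n\log r)$ expected bound both follow from part (c).

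\begin{theorem}
Let $\Poly$ be a simple polygon with $n$ vertices and let $q$ be a point inside it. Suppose that $r$ vertices are reflex and that $\Rout$ of these are visible. Then the visibility polygon of $q$ can be reported deterministically, in counterclockwise order,
\begin{enumerate}
\item[(a)] in $O(n\Rout)$ time with $O(1)$ variables;
\item[(b)] in $O(n\sqrt r)$ time with $O(1)$ variables, and hence in $O(nr/2^s)$ time with $O(s)$ variables whenever $1\le s\le\frac12\log r$, in particular for $s\in o(\log r)$;
\item[(c)] in $O(n\log r)$ time if $\Omega(\log r)$ variables are available.
\end{enumerate}
Consequently, for every $s\ge1$, it can be reported in $O(nr/2^s+n\log r)$ time with $O(s)$ variables.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:alg}. For (a) use depth $1$. For (b) use depth $2$ (depth $1$ if $r<4$), and note that $\sqrt r\le r/2^s$ when $s\le\frac12\log r$. For (c) use any depth $s\le\log r$ with $s\in\Theta(\log r)$, so that $r^{1/s}=O(1)$. The last statement follows from (b) if $s\le\frac12\log r$, and from (c) otherwise.
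\end{proof}

\begin{thebibliography}{99}

\bibitem{aw}
M.~Abrahamsen and B.~Walczak.
Common tangents of two disjoint polygons in linear time and constant workspace.
\emph{ACM Transactions on Algorithms}, 15(1):12:1--12:21, 2018. arXiv:1601.01816.

\bibitem{amrw}
T.~Asano, W.~Mulzer, G.~Rote, and Y.~Wang.
Constant-work-space algorithms for geometric problems.
\emph{Journal of Computational Geometry}, 2(1):46--68, 2011.

\bibitem{bbbdm}
Y.~Bahoo, B.~Banyassady, P.~Bose, S.~Durocher, and W.~Mulzer.
A time-space trade-off for computing the $k$-visibility region of a point in a polygon.
arXiv:1603.02853, 2016.

\bibitem{bkm}
B.~Banyassady, M.~Korman, and W.~Mulzer.
Geometric algorithms with limited workspace: A survey.
arXiv:1806.05868, 2018.

\bibitem{bklss}
L.~Barba, M.~Korman, S.~Langerman, K.~Sadakane, and R.~I. Silveira.
Space-time trade-offs for stack-based algorithms.
\emph{Algorithmica}, 72(4):1097--1129, 2015. arXiv:1208.3663.

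\bibitem{bkls}
L.~Barba, M.~Korman, S.~Langerman, and R.~I. Silveira.
Computing a visibility polygon using few variables.
\emph{Computational Geometry}, 47(9):918--926, 2014. arXiv:1111.3584.

\bibitem{dmn}
M.~De, A.~Maheshwari, and S.~C. Nandy.
Space-efficient algorithms for visibility problems in simple polygon.
arXiv:1204.2634, 2012.

\bibitem{es}
S.~Even and Y.~Shiloach.
An on-line edge-deletion problem.
\emph{Journal of the ACM}, 28(1):1--4, 1981.

\bibitem{hb}
H.~Hoorfar and A.~Bagheri.
A new optimal algorithm for computing the visibility area of a simple polygon from a viewpoint.
arXiv:1803.10184, 2018.

\bibitem{js}
B.~Joe and R.~B. Simpson.
Corrections to Lee's visibility polygon algorithm.
\emph{BIT}, 27:458--473, 1987.

\bibitem{ks}
D.~G. Kirkpatrick and R.~Seidel.
The ultimate planar convex hull algorithm?
\emph{SIAM Journal on Computing}, 15(1):287--299, 1986.

\bibitem{rr}
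V.~Raman and S.~Ramnath.
Improved upper bounds for time-space tradeoffs for selection with limited storage.
In \emph{Proc.\ 6th Scandinavian Workshop on Algorithm Theory}, pages 131--142, 1998.

\bibitem{v}
U.~Vishkin.
Optimal parallel pattern matching in strings.
\emph{Information and Control}, 67:91--113, 1985.

\end{thebibliography}

\end{document}
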